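\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\ca{{\cal A}}\def\ch{{\cal O}}\def\cc{{\cal C}}
\def\cR{{\cal R}}\def\cf{{\cal F}}
\def\ot{\otimes}\def\mz{{\mathbb Z}}
\def\inv{{\rm inv}}\def\id{{\rm id}}\def\End{{\rm End}}
\def\fa{{\mathfrak a}}\def\fl{{\mathfrak l}}
\def\tu{\widetilde U}\def\mul{{\sf m}}\def\dd{{\sf d}}
\def\osl{\ch(SL_q(N))}\def\oo{\ch(O_q(N))}\def\osp{\ch(Sp_q(N))}

\title{Coinvariants in FRT-bialgebras\\ without cosemisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The quantized coordinate algebra $\ch$ of a special linear, orthogonal or
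symplectic group has two conjugation coactions on its FRT-bialgebra $\ca$.
Their coinvariants are shown to form isomorphic, finitely generated algebras,
over any field and for every $q$ for which the construction is defined, roots
of unity included. In the orthogonal case this follows from a Hilbert Theorem
for equivariant $\ca$-modules, proved by induction on the size $N$ of the
matrices. If the characteristic is not $2$ and none of
$q^{N-2},q^{N-4},\ldots$ (with positive exponent) equals $-1$, then the
orthogonal FRT-bialgebra is shown to have its generic Hilbert series, and
generators and relations are found for the coinvariants. One half of the
Schur--Weyl duality for quantum orthogonal groups is obtained under the same
hypothesis.
\end{abstract}

\noindent 2020 Mathematics Subject Classification. 16T20, 16T15, 17B37, 20G42

\noindent Keywords: coinvariant, adjoint coaction, FRT-bialgebra, quantum
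orthogonal group, root of unity, good filtration

\bigskip

Fix a field $k$ and a non-zero scalar $q\in k$. Let $\ch$ be one of $\osl$,
$\oo$, $\osp$, and let $\ca$ be the corresponding bialgebra of Faddeev,
Reshetikhin and Takhtajan \cite{rtf}. Thus $\ch=\ca/\langle Q-1\rangle$ for a
central group-like element $Q$. Writing $\pi$ for the quotient map, we have two
right coactions
\[
\alpha(f)=\sum f_2\ot\pi(f_3)S(\pi(f_1)),\qquad
\beta(f)=\sum f_2\ot S(\pi(f_1))\pi(f_3)
\]
of $\ch$ on $\ca$. Domokos and Lenagan, \cite[Theorem 4.2]{dl2}, proved that
their coinvariants $\ca^\alpha$ and $\ca^\beta$ are commutative graded
subalgebras. They also proved that these are finitely generated and have equal
Hilbert series, when $k=\mathbb C$ and $q$ is transcendental (for $\osl$, when
$q$ is not a root of unity). Under the same assumptions they found generators
and relations in \cite{dl3}. Both papers depend on the cosemisimplicity of
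$\ch$, which fails at roots of unity.

The first aim of this paper is to prove finite generation with no assumption on
$k$ or $q$, apart from the condition $q^2\neq1$ that is needed to define $Q$ in
the orthogonal and symplectic cases. The result is Theorem~\ref{main}. For
$\osl$ and $\osp$ it follows quickly from known results, because Lusztig's
divided power algebra maps onto the dual of each homogeneous component of $\ca$,
see \cite{blm,du} and \cite{oe,hu}. To our knowledge no such theorem is
available for the orthogonal bialgebra at roots of unity, and this case occupies
most of the paper. We replace the Haar functional by restriction to block
diagonal matrices with blocks of sizes $1,N-2,1$. This restriction is injective
on invariants, up to a torsion module that can be controlled.

The second aim is to determine the orthogonal coinvariants. In characteristic
different from $2$, we show that the presentation in \cite{dl3} remains valid
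outside an explicit finite set of roots of unity of even order. In particular,
it holds when $q$ is not a root of unity, and when $q\ne1$ has odd order. Some
values have to be excluded: for even $N$ the presentation is false at $q^2=-1$.
For the other excluded values, and in characteristic $2$, we obtain finite
generation but no presentation.

\section{FRT-bialgebras as bimodules}\label{setup}

For $\osl$, the algebra $\ca$ is the algebra of quantum matrices and $Q$ is the
quantum determinant. In the other two cases we assume that $q^2\ne1$, that
$N\geq3$ for $\oo$, and that $q^{1/2}\in k$ if $N$ is odd. Our results are
unaffected by field extension, so we take $k$ to be algebraically closed.

Put $n=\lfloor N/2\rfloor$, $i'=N+1-i$ and $z=q-q^{-1}$. For $i\le n$ set
\[
\eta=1,\ c_i=q^{i-N/2}\ \mbox{ for }\oo,\qquad
\eta=-1,\ c_i=q^{i-1-N/2}\ \mbox{ for }\osp,
\]
and $c_{i'}=\eta c_i^{-1}$. If $N$ is odd, set $c_{n+1}=1$. Let $V$ have basis
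$e_1,\dots,e_N$, and write $p_i=e_i\ot e_{i'}$, $\omega=\sum_ic_ip_i$ and
$\langle l,m\rangle=\delta_{lm}-\delta_{lm'}$. The braid matrix is the symmetric
matrix given by
\begin{equation}\label{eq:R}
\hat R(e_l\ot e_m)=q^{\langle l,m\rangle}e_m\ot e_l+z\delta_{l<m}\,e_l\ot e_m
-\eta z\delta_{lm'}\,c_l\sum_{s<m}c_sp_s ,
\end{equation}
and $\ca=\bigoplus_d\ca_d$ is generated by the entries of $X=(x_{ij})$ subject
to $\hat RX_1X_2=X_1X_2\hat R$; see \cite[9.3]{ks}. It coacts on $V$ by
$e_j\mapsto\sum_ie_i\ot x_{ij}$. The dual $\ca_d^*$ is the centralizer of
$\hat R_1,\dots,\hat R_{d-1}$ in $\End(V^{\ot d})$. We have
$\hat R-\hat R^{-1}=z(1-P)$ with $P=\eta\,\omega\omega^t$. As $z\ne0$, the map
$P$ is colinear, which gives
\begin{equation}\label{eq:Q}
\sum_sc_sx_{is}x_{js'}=\delta_{ij'}c_iQ=\sum_sc_sx_{si}x_{s'j}.
\end{equation}
Since $\hat R$ is symmetric, $x_{ij}^\tau=x_{ji}$ defines an algebra
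automorphism and coalgebra anti-automorphism $\tau$ of $\ca$. It fixes $Q$.

The noetherian property in the next lemma is due to Brown and Goodearl
\cite{bg}.

\begin{lemma}\label{normal}
Modulo the ideal generated by the $x_{sl}$ with $s<j$ and the $x_{js}$ with
$s>l$, we have
$x_{jl}x_{im}\equiv q^{\langle l,m\rangle-\langle i,j\rangle}x_{im}x_{jl}$
for all $i,m$. Thus, if the rows of $X$ are read from top to bottom, and each
row from right to left, then each entry is normal modulo its predecessors. In
particular, $x_{1N}$ is normal and $\ca$ is noetherian.
\end{lemma}

\begin{proof}
The congruence is the $((i,j),(l,m))$ entry of the defining relation, by
\eqref{eq:R}. A connected graded algebra generated by such a sequence is
noetherian, by repeated use of \cite[Lemma 8.2]{atv}.
\end{proof}

In all three cases $\ca$ is an $\ch^*$-bimodule, by $uf=\sum f_1u(\pi(f_2))$ and
$fu=\sum u(\pi(f_1))f_2$. According to \cite[Proposition 4.1]{dl2},
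\begin{equation}\label{eq:crit}
f\in\ca^\alpha\iff uf=fu,\qquad f\in\ca^\beta\iff uf=f(u\circ S^2),
\end{equation}
where $u$ runs over $\ch^*$. In particular, the trace of a finite dimensional
$\ca$-comodule lies in $\ca^\alpha$. By \cite[Theorem 4.2 (i), (ii)]{dl2},
$\ca^\alpha$ and $\ca^\beta$ are commutative graded subalgebras. The proofs of
these statements use only the Hopf algebra axioms and the universal $r$-form, so
they are valid for our $k$ and $q$.

Let $U$ be Lusztig's divided power algebra of the corresponding type,
specialized to $k$, see \cite{l}. It is generated by
$K_i^{\pm1},E_i^{(r)},F_i^{(r)}$, with
\[
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i .
\]
The space $V$ is a simple $U$-module, and this yields a homomorphism
$U\to\ch^*$. So every comodule is a $U$-module. The vector $e_i$ has weight
$\epsilon_i$. The weights lie in $\mz^n$, with $\epsilon_{i'}=-\epsilon_i$ (for
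$\osl$ they lie in $\mz^N$). We order them lexicographically, so that the simple
roots $\gamma_i$ are positive. All our $U$-modules are graded by weights and
locally finite, and homomorphisms preserve weights.

There is an algebra anti-automorphism and coalgebra automorphism $u\mapsto u^t$
of $U$ that induces matrix transposition on $V$. It fixes $K_i$ and sends $E_i$
to a multiple of $F_iK_i$. We have $(uf)^\tau=f^\tau u^t$. Therefore any
statement about left actions has a mirror image for right actions, with rows and
columns interchanged.

A weight vector is {\em primitive} if it is killed by all $E_i^{(r)}$ with
$r>0$. A $U$-bimodule $M$ is graded by pairs of weights, where $x_{ij}$ has
biweight $(\epsilon_i,\epsilon_j)$. A bihomogeneous $m\in M$ is
{\em biprimitive} if $E_i^{(r)}m=0=mF_i^{(r)}$ for all $i$ and $r>0$. Set
\[
M^\inv=\{m\in\textstyle\bigoplus_\mu M_{(\mu,\mu)}\mid um=mu
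\mbox{ for all }u\in U\}.
\]
Applying \eqref{eq:crit} to $U$ and to the diagonal torus, we get
$\ca^\alpha\subseteq\ca^\inv$. The {\em leading component} of a non-zero
$m=\sum m_\mu\in M^\inv$ is the non-zero $m_\mu$ with $\mu$ largest. The
following observation is familiar from proofs of Chevalley's restriction
theorem.

\begin{lemma}\label{leading}
The leading component of a non-zero element of $M^\inv$ is biprimitive.
\end{lemma}

\begin{proof}
Comparing biweights gives $E_i^{(r)}m_\mu=m_{\mu+r\gamma_i}E_i^{(r)}=0$ and
$m_\mu F_i^{(r)}=F_i^{(r)}m_{\mu+r\gamma_i}=0$.
\end{proof}

Suppose that a product obeys the Leibniz rule $u(am)=\sum(u_1a)(u_2m)$. Let
$a,m$ be non-zero weight vectors, and let $r,s$ be maximal with
$E_i^{(r)}a\ne0$ and $E_i^{(s)}m\neq0$. Then
\begin{equation}\label{eq:push}
E_i^{(r+s)}(am)\in k^*\,(E_i^{(r)}a)(E_i^{(s)}m),
\end{equation}
as the other terms of the coproduct contribute zero. The same holds for $F_i$,
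and for more than two factors. On $V$ these maximal divided powers realize the
simple reflections, so they connect any two basis vectors of non-zero weight.

We shall use the following standard facts on the dual Weyl modules $\nabla(\mu)$
and on {\em good filtrations}, that is, finite filtrations with sections of the
form $\nabla(\mu)$. See \cite{apw}, \cite{p} and \cite[Chapters 27, 31]{l}, and,
for general $k$ and $q$, \cite{rh} and \cite[Section 7]{ltv}.
\begin{itemize}
\item[(G1)] $\nabla(\mu)$ has the classical Weyl character, and its primitive
vectors are the multiples of its highest weight vector.
\item[(G2)] A tensor product of modules with good filtrations has a good
filtration.
\item[(G3)] Taking the primitive vectors of a given weight is exact on modules
with good filtrations. If $M$ and $M^*$ have good filtrations, then
$\dim\End_U(M)$ is the sum of the squares of the multiplicities of the
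$\nabla(\mu)$ in $M$.
\item[(G4)] Let $M$ have a good filtration, and let $\Gamma$ be a set of
dominant weights closed downwards in the dominance order. Let $M'$ be the
largest submodule whose composition factors have highest weights in $\Gamma$.
Then $M'$ and $M/M'$ have good filtrations, with highest weights inside and
outside $\Gamma$, respectively. A good filtration splits if any two of its
highest weights are equal or incomparable.
\end{itemize}

\section{The quantum cone and the exterior algebra}\label{quadratic}

In Sections~\ref{quadratic}--\ref{good} we consider the orthogonal case, and
{\em we assume that $q^2\neq-1$ if $N$ is even}. For the sake of induction we
allow $N=1,2$. In these two cases we put $U=k$, but keep the weight gradings.
The objects attached to $N-2$ are written $\ca'$, $U'$, and so on. Their indices
are $2,\dots,N-1$, and with this labelling the constants $c_i$ are the same for
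$N$ and $N-2$. We regard $U'$ as the subalgebra of $U$ belonging to the simple
roots that do not involve $\epsilon_1$.

For $j\le n$, formula \eqref{eq:R} gives
\[
r_j:=(\hat R-q)p_{j'}=q^{-1}p_j-qp_{j'}-zc_j^{-1}\sum_{i<j}c_ip_i .
\]
Summing a geometric progression, we obtain
\begin{equation}\label{eq:sum}
\omega+q^{-1}\sum_{j\le n}c_j^{-1}r_j=
\begin{cases}
(1+q^{-2})\sum_{i\le n}c_ip_i&\mbox{if }N=2n,\\
(1+q^{-1})\sum_{i\le n}c_ip_i+p_{n+1}&\mbox{if }N=2n+1.
\end{cases}
\end{equation}
In particular, $r_1,\dots,r_n,\omega$ are linearly independent.

Let $\cR$ be the quotient of the tensor algebra of $V$ by the ideal generated by
$\omega$ and the image of $\hat R-q$. It is a $U$-module algebra.

\begin{lemma}\label{cone}
Let $N\ge3$. Then $\cR$ is a noetherian domain, and its primitive vectors are
the multiples of the powers of $e_1$. There is a $U$-linear algebra homomorphism
$\cR\to\ca$ with $e_j\mapsto x_{1j}$.
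\end{lemma}

\begin{proof}
In $\cR$ we have $e_me_l=q^{-1}e_le_m$ for $l<m\ne l'$, and $r_j=0$. So each of
$e_1,\dots,e_N$ is normal modulo its predecessors, and $\cR$ is noetherian.
These relations and \eqref{eq:sum} express every $e_me_l$ with $m>l$, and also
$e_ne_{n+1}$ ($N$ even) or $e_{n+1}^2$ ($N$ odd), by lexicographically earlier
words. Hence $\cR_d$ is spanned by the ordered monomials that are not divisible
by this last quadratic monomial. Their number is $\dim\nabla(d\epsilon_1)$.

By (G2) and (G4), $V^{\ot d}$ maps onto $\nabla(d\epsilon_1)$. The relations of
degree $d$ form a submodule without the weight $d\epsilon_1$, so their image is
zero by (G1). Therefore $\cR_d\cong\nabla(d\epsilon_1)$, which determines the
primitive vectors. If two non-zero weight vectors had product zero, then
repeated use of \eqref{eq:push} would give two non-zero primitive vectors with
product zero. This is impossible. As the weights form an ordered group, $\cR$ is
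a domain.

Finally, $e_1\ot e_1$ is an eigenvector of the symmetric matrix $\hat R$ with
eigenvalue $q$. Together with \eqref{eq:Q}, this shows that the first row of $X$
satisfies the relations of $\cR$.
\end{proof}

Write $U^{\geq0}$ for the Hopf subalgebra generated by the $K_i^{\pm1}$ and
$E_i^{(r)}$. Classically, the next result says that a section invariant under
the unipotent radical of a Borel subgroup vanishes on the big cell once it
vanishes at the base point.

\begin{proposition}\label{dense}
Let $N\geq3$, and let $M$ be a left $\cR$-module and a $U^{\ge0}$-module
satisfying the Leibniz rule, with compatible weight gradings. If
$m\in\sum_{j>1}e_jM$ is primitive, then $e_1^hm=0$ for some $h$.
\end{proposition}

\begin{proof}
By local finiteness we may assume that $M$ is finitely generated over $\cR$. By
Lemma~\ref{cone}, a non-zero weight graded $U^{\geq0}$-stable subspace of $\cR$
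contains a power of $e_1$. The annihilator of $m$ is graded, and it is stable
because $E_i^{(r)}(am)=(E_i^{(r)}a)m$. So it is enough to show that this
annihilator is non-zero.

Suppose that it is zero, and let $D$ be the division ring of fractions of $\cR$.
Then $1\ot m\ne0$ in $D\ot_\cR M$, so there is an $\cR$-linear map
$\phi:M\to D$ with $\phi(m)\ne0$. After multiplying on the right by a common
denominator, we have $\phi(M)\subseteq\cR$. Thus
\[
J=\{\phi(m)\mid\phi\in{\rm Hom}_\cR(M,\cR)\}
\]
is non-zero. It is weight graded, since $M$ is finitely generated. If $\phi$ is
$\cR$-linear and $u\in U^{\ge0}$, then $y\mapsto\sum u_2\phi(S^{-1}(u_1)y)$ is
again $\cR$-linear. For $u=E_i^{(r)}$, its value at the primitive vector $m$ is
$E_i^{(r)}\phi(m)$ times a non-zero scalar. Hence $J$ is stable, and contains a
power of $e_1$. However, $J\subseteq\sum_{j>1}e_j\cR$, and this right ideal is
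killed by the character $e_j\mapsto\delta_{1j}$ of $\cR$. This is a
contradiction.
\end{proof}

Next, consider the subcomodule
$\{y\in V\ot V\mid(\hat R-q)y\in k\omega\}$. By \eqref{eq:R} it contains
\begin{equation}\label{eq:ext}
\begin{array}{ll}
e_l\ot e_l&(l\ne l'),\\
e_m\ot e_l+q\,e_l\ot e_m&(l<m\ne l'),\\
p_j+p_{j'}+z\sum_{i<j}q^{j-i-1}p_{i'}&(j\le n),\\
p_{n+1}+(1-q^{-1})\sum_{i\le n}c_i^{-1}p_{i'}&(N\mbox{ odd}).
\end{array}
\end{equation}
These vectors span it. Indeed, the $e_m\ot e_l$ with $m>l$ span a complement to
them in $V\ot V$, and on this complement $\hat R-q$ is injective modulo
$k\omega$, by \eqref{eq:sum}. Let $\Lambda=\bigoplus_a\Lambda^a$ be the
$\ca$-comodule algebra generated by $V$ with the relations \eqref{eq:ext}. For
transcendental $q$ this is the usual quantum exterior algebra, which has
dimension $2^N$, see \cite[9.3]{ks}. Let $\sigma_a\in\ca_a$ be the trace of the
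comodule $\Lambda^a$.

\begin{lemma}\label{exterior}
The products $e_{i_1}\cdots e_{i_a}$ with $i_1<\dots<i_a$ form a basis of
$\Lambda$. For $N\ge3$, the four sections of the chain of ideals
\begin{equation}\label{eq:chain}
0\subset e_1e_N\Lambda\subset e_1\Lambda\subset e_1\Lambda+e_N\Lambda
\subset\Lambda
\end{equation}
are free $\Lambda'$-modules on $e_1e_N$, $e_1$, $e_N$ and $1$. The
multiplication $\Lambda^{N-a}\times\Lambda^a\to\Lambda^N$ is a perfect pairing.
\end{lemma}

\begin{proof}
The cases $N=1,2$ are clear. For $N\ge3$, the elements $e_1,e_N$ have square
zero and commute with each generator up to a non-zero scalar, and the quotient
by them is $\Lambda'$. By induction the given products span $\Lambda$, even when
$k$ is replaced by $\mz[q^{\pm1/2}]$ with $q$ an indeterminate. Over that ring
they are independent, since the generic dimension is $2^N$. The first two
assertions follow by specialization.

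The kernel of left multiplication by $e_1$ is $e_1\Lambda$, and similarly for
$e_N$. So a non-zero left ideal meets $e_1e_N\Lambda\cong\Lambda'$
non-trivially, and by induction it contains $\Lambda^N$. This proves the last
assertion.
\end{proof}

\section{Equivariant modules have finitely generated invariants}\label{hilbert}

Let $Z$ be a finitely generated commutative $k$-algebra, of weight zero and with
trivial $U$-actions. By an {\em equivariant module} we mean a finitely generated
left $Z\ot\ca$-module that is also a $U$-bimodule, such that the bigradings are
compatible and both $U$-actions satisfy the Leibniz rule. Set
\[
\cc=k[Q,\sigma_1,\dots,\sigma_N]\subseteq\ca^\alpha .
\]
This algebra is commutative (for $N\le2$ so is $\ca$, as we shall see). If
$f\in\ca^\inv$ and $m\in M^\inv$, then
$u(fm)=\sum(fu_1)(mu_2)=(fm)u$. So $M^\inv$ is a $Z\ot\cc$-module.

\begin{lemma}\label{torsion}
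Let $N\ge3$, let $M$ be an equivariant module, and let $M_0$ consist of the
elements killed by a power of $x_{1N}$. Then
(i) $M_0$ is an equivariant submodule,
(ii) $M_0$ is a finitely generated $Z$-module, and
(iii) $x_{11}$ acts injectively on $M/M_0$.
\end{lemma}

\begin{proof}
(i) Put $x=x_{1N}$. As $x$ is normal, $M_0$ is a bigraded
$Z\ot\ca$-submodule. Let $u$ be $E_i^{(r)}$ or $F_i^{(r)}$. Each term of an
iterated coproduct of $u$ has at most $r$ factors that are not group-like. Hence
$u\cdot x^h\in\ca x^{h-r}$ for $h\ge r$. The identity
$x^h(um)=\sum u_2((S^{-1}(u_1)\cdot x^h)m)$ now shows that $uM_0\subseteq M_0$.
The right action is treated symmetrically.

(ii) Let $I$ be the annihilator of $M_0$ in $\ca$. Since $Z\ot\ca$ is noetherian
and $x$ is normal, $x^h\in I$ for some $h$. The ideal $I$ is a
$U$-subbimodule, by the identity $(ua)m=\sum u_1(a(S(u_2)m))$ and its mirror
image. By \eqref{eq:push}, $x_{jl}^h\in I$ whenever $j\ne j'$ and $l\neq l'$.

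Let $\mathfrak p\supseteq I$ be a prime ideal. We show that all the $x_{jl}$ lie
in $\mathfrak p$, taking them in the order of Lemma~\ref{normal}. Assume that
the predecessors of $x_{jl}$ lie in $\mathfrak p$. Then $x_{jl}$ is normal
modulo $\mathfrak p$, so it suffices to show that it is nilpotent modulo
$\mathfrak p$. This is known unless $j=j'$ or $l=l'$. If $j=j'$, then the rows
above row $j$ lie in $\mathfrak p$, and hence so does $Q$. In this case
\eqref{eq:Q} gives $x_{jl}^2\equiv\sum_sc_sx_{sl}x_{s'l}\equiv0$. If $j\ne j'$
and $l=l'$, then $x_{jl}^2\equiv\sum_sc_sx_{js}x_{js'}=0$.

The prime radical of the noetherian ring $\ca/I$ is nilpotent. It follows that
$\ca/I$ is finite dimensional, which proves (ii).

(iii) Suppose that $x_{11}$ kills a non-zero bihomogeneous element of $M/M_0$.
Applying \eqref{eq:push} to a sequence of $F_i$ leading from $e_1$ to $e_N$, we
find a non-zero element of $M/M_0$ killed by $x_{1N}$. There is no such element.
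\end{proof}

For $N\ge3$, let $\fl$ be the ideal generated by the off-diagonal entries in the
first and last rows and columns of $X$. Set
$\fa=\sum_{j>1}(x_{1j}\ca+x_{j1}\ca)$.

\begin{lemma}\label{levi}
(i) $x_{11}\fl\subseteq\fa$.

(ii) There is a surjective homomorphism $k[t_1,t_2]\ot\ca'\to\ca/\fl$ with
$t_1\mapsto x_{11}$, $t_2\mapsto x_{NN}$ and $x'_{ij}\mapsto x_{ij}$. It is a
map of $U'$-bimodules, and sends $Q'$ to $Q$. It sends the coefficient of
$\xi^{N-a}$ in
\begin{equation}\label{eq:poly}
(\xi+t_1)(\xi+t_2)\sum_{b=0}^{N-2}\sigma'_b\,\xi^{N-2-b}
\end{equation}
to $\sigma_a$.
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{normal} and its image under $\tau$, $\fa$ is a two-sided ideal
and $x_{11}$ is normal modulo $\fa$. Taking $i=1$ in \eqref{eq:Q} shows that
$x_{11}x_{jN}$ and $x_{11}x_{Nj}$ lie in $\fa$ for $j<N$.

(ii) By Lemma~\ref{normal}, $x_{11}$ and $x_{NN}$ are central modulo $\fl$.
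Consider a defining relation of $\ca$, or a relation \eqref{eq:Q}, whose free
indices lie in $\{2,\dots,N-1\}$. The terms with summation index $1$ or $N$
belong to $\fl$, and the other terms form the corresponding relation of $\ca'$.
So the homomorphism exists and sends $Q'$ to $Q$. It respects the $U'$-actions,
because $V=ke_1\oplus V'\oplus ke_N$ over $U'$.

Modulo $\fl$, the coaction on $\Lambda$ preserves the chain \eqref{eq:chain}. On
the four sections it is the coaction of $\ca'$ on $\Lambda'$, multiplied by
$t_1t_2$, $t_1$, $t_2$ and $1$. Taking traces gives the last assertion.
\end{proof}

\begin{proposition}\label{restrict}
Let $N\geq3$. If $x_{11}$ acts injectively on an equivariant module $M$, then
$M^\inv\cap\fl M=0$.
\end{proposition}

\begin{proof}
Suppose not, and let $m_\mu$ be the leading component of a non-zero element of
the intersection. Since $\fl M$ is bigraded, Lemmas~\ref{leading} and
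\ref{levi}~(i) show that $m=x_{11}m_\mu$ is a non-zero biprimitive element of
$\fa M$.

Put $L=\sum_{j>1}x_{j1}M$. This is an $\ca$-submodule, as $\sum_{j>1}x_{j1}\ca$
is an ideal. It is stable under the left action of $U^{\geq0}$, as the $x_{j1}$
are primitive. Apply Proposition~\ref{dense} to $M/L$, with $\cR$ acting through
the first row of $X$. We get $x_{11}^hm\in L$ for some $h$. This element is
again biprimitive. By the mirror image of Proposition~\ref{dense}, applied to
$M$ and the first column of $X$, it is killed by a power of $x_{11}$. Hence
$m=0$, a contradiction.
\end{proof}

\begin{theorem}\label{finite}
For every equivariant module $M$, the $Z\ot\cc$-module $M^\inv$ is finitely
generated.
\end{theorem}

\begin{proof}
We use induction on $N$, for all $Z$ at once. If $N=1$, then $\ca=\cc$ and
$M^\inv=M$.

Let $N=2$. Then $\hat R(e_l\ot e_m)=q^{\langle l,m\rangle}e_m\ot e_l$. As
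$q^4\ne1$, the relations say that $\ca$ is commutative and that the product of a
diagonal and an off-diagonal entry is zero. Grade by the difference of the two
weights. Then $M^\inv$ is the degree zero part of $M$, so it is finitely
generated over the degree zero part of the noetherian ring $Z\ot\ca$. Since
$Q=x_{11}x_{22}+x_{12}x_{21}$, that part is $Z\ot k[x_{11},x_{22},Q]$. It is
finite over $Z\ot\cc$, because $x_{ii}^3-\sigma_1x_{ii}^2+Qx_{ii}=0$.

Let $N\ge3$. The ring $Z\ot\cc$ is noetherian, and taking invariants is left
exact. So by Lemma~\ref{torsion} we may assume that $x_{11}$ acts injectively on
$M$. By Lemma~\ref{levi}~(ii), $\bar M=M/\fl M$ is an equivariant module over
$Z[t_1,t_2]\ot\ca'$. By induction, its space of invariants $\bar M^\inv$ with
respect to $U'$ is finitely generated over $Z[t_1,t_2]\ot\cc'$.

Let $B$ be the subalgebra of this ring generated by $Z$, $Q'$ and the
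coefficients of the monic polynomial \eqref{eq:poly}. Then $t_1,t_2$ are
integral over $B$, and division of polynomials gives $\sigma'_b\in B[t_1,t_2]$.
Thus $\bar M^\inv$ is finitely generated over $B$. By Lemma~\ref{levi}~(ii) this
means that it is finitely generated over $Z\ot\cc$. Finally, $M^\inv$ embeds in
$\bar M^\inv$, by Proposition~\ref{restrict}.
\end{proof}

\section{A good filtration of the orthogonal FRT-bialgebra}\label{good}

In this section we assume, in addition, that
\begin{equation}\label{eq:H}
{\rm char}\,k\ne2\quad\mbox{and}\quad q^{N-2j}\ne-1\ \mbox{ for }1\le j\le n .
\end{equation}
This condition passes from $N$ to $N-2$.

If $N$ is even, let $\theta$ be the permutation matrix that interchanges $e_n$
and $e_{n+1}$. If $N$ is odd, let $\theta=1$. Then $\theta\ot\theta$ commutes
with $\hat R$ and fixes $\omega$. So $\theta$ defines a character of $\ch$, and
acts on all comodules. For even $N$ it normalizes $U$ by the diagram
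automorphism, and it changes the sign of the last coordinate of a weight. Put
$\tu=U\rtimes\langle\theta\rangle$.

The vector $w_a=e_1\cdots e_a$ spans the highest weight space of $\Lambda^a$.
Its weight is $\varpi_a=\epsilon_1+\dots+\epsilon_{\min(a,N-a)}$. For even $N$
we have $\theta w_a=w_a$ if $a<n$, and $\theta w_a=-w_a$ if $a>n$. (The sign is
the same as over $\mz[q^{\pm1}]$, so it can be read off at $q=1$.) For a module
$M$, write $M[i]$ for the sum of the weight spaces with first coordinate $i$. By
Lemma~\ref{exterior}, $\Lambda^a[\pm1]\cong\Lambda'^{\,a-1}$ as $\tu'$-modules.

\begin{lemma}\label{simple}
If $2a\ne N$, then $\Lambda^a$ is a simple $U$-module. If $2a=N$, then it is the
direct sum of two non-isomorphic simple $U$-modules interchanged by $\theta$.
Thus each $\Lambda^a$, $0\le a\le N$, is a simple $\tu$-module, and
$\Lambda^a\not\cong\Lambda^{a-2}$. For $N\ge3$ the $\Lambda^a$ have good
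filtrations.
\end{lemma}

\begin{proof}
We use induction on $N$, and may assume that $N\geq3$ and $0<a<N$. There is a
composition factor of highest weight $\varpi_a$, and when $2a=N$ there is
another of highest weight $\theta\varpi_a$. Every non-trivial composition factor
$L$ has $L[1]\ne0$. By induction $\Lambda^a[1]$ has length one over $U'$, or two
when $2a=N$. So all remaining composition factors are trivial.

Suppose that $\Lambda^a$ has a trivial quotient. Composing with the
multiplication $\Lambda^{a-1}\ot V\to\Lambda^a$, we obtain a non-zero map
$\Lambda^{a-1}\to V^*\cong V$. By the first paragraph
$\varpi_{a-1}=\epsilon_1$, so $a=2$. Up to a scalar, the only invariant
functional on $V\ot V$ is $\omega^t$. Its value on the relation $p_1+p_N$ is
$c_1(1+q^{N-2})$, which is non-zero. This is a contradiction.

By Lemma~\ref{exterior}, $\Lambda^a\cong(\Lambda^{N-a})^*$, so $\Lambda^a$ has
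no trivial submodule either. Its socle is $\theta$-stable, and therefore
contains all the non-trivial composition factors. The quotient by the socle must
then be zero. The last assertions follow by comparing highest weights and
eigenvalues of $\theta$, and from the fact that $\Lambda^a$ has the classical
character.
\end{proof}

From now on $N\geq3$. Let $M$ be a finite dimensional $\ca$-comodule with
coefficient matrix $(m_{ij})$. Let $M^\tau$ be the dual space, with coefficient
matrix $(m_{ji}^\tau)$ in the dual basis. This is an exact contravariant functor
with $V^\tau=V$ and $(M_1\ot M_2)^\tau=M_1^\tau\ot M_2^\tau$. On $M^\tau$, an
element $u\in U$ acts as the transpose of $u^t$, and $\theta$ as the transpose
of $\theta$. So Lemma~\ref{simple} yields a $\tu$-isomorphism
$h_a:\Lambda^a\to(\Lambda^a)^\tau$. We do not yet know that $\tu$-linear maps
are $\ca$-colinear, so the next statement needs a proof.

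\begin{lemma}\label{selfdual}
The isomorphisms $h_a$ are $\ca$-colinear.
\end{lemma}

\begin{proof}
This is clear for $h_0$ and $h_1$. Assume it for $h_{a-1}$ and $h_a$, where
$1\le a<N$, and use these maps as identifications. Put $W=\Lambda^a\ot V$. The
multiplication $\mul_{a+1}:W\to\Lambda^{a+1}$ is a colinear surjection, and its
transpose $\dd_{a+1}:(\Lambda^{a+1})^\tau\to W$ is a colinear injection. It is
enough to show that the $\tu$-endomorphism $\dd_{a+1}h_{a+1}\mul_{a+1}$ of $W$
is colinear.

{\it Case 1: $a\le N-2$.} By (G3), $\End_U(W)$ has the same dimension as in the
classical case $k=\mathbb C$, $q=1$. For even $N$ this dimension is the sum of
the dimensions of the two eigenspaces of conjugation by $\theta$. Each
eigenspace is defined by linear equations over $\mz[q^{\pm1}]$, so its dimension
cannot drop under specialization. Hence both have their generic dimension, in
our situation and in the classical one. For either parity of $N$ it follows that
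$\dim\End_{\tu}(W)=3$, the classical value. We exhibit three linearly
independent colinear endomorphisms of $W$.

Write $\dd_a(y)=\sum_j\iota_j(y)\ot e_j$ for $y\in\Lambda^a$. Thus $\iota_j$ is
the transpose of right multiplication by $e_j$. Consider the identity of $W$ and
the maps $(\mul_a\ot\id)(\id\ot B)(\dd_a\ot\id)$ with $B=\hat R$ and $B=P$.
Apply them to $y\ot e_1$, and take the coefficient of $e_1$ in the last factor.
By \eqref{eq:R} the results are, up to non-zero scalars,
\[
y,\qquad D_1(y)=\iota_1(y)e_1,\qquad D_N(y)=\iota_N(y)e_N .
\]
The images of $D_1$ and $D_N$ lie in $e_1\Lambda+e_N\Lambda$, which does not
contain $\Lambda^a$. So the identity is not a combination of $D_1$ and $D_N$.

On $\Lambda^a[1]$ the map $\iota_N$ is zero, since $\Lambda[2]=0$. The
$\tu'$-linear map $\iota_1:\Lambda^a[1]\to\Lambda^{a-1}[0]$ is injective, since
$\Lambda^a[1]=\Lambda^{a-1}[0]e_1$. The kernel of right multiplication by $e_1$
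on $\Lambda^{a-1}[0]$ is $e_1e_N\Lambda^{a-3}\cong\Lambda'^{\,a-3}$. By
Lemma~\ref{simple} this kernel contains no copy of
$\Lambda^a[1]\cong\Lambda'^{\,a-1}$. Thus $D_1\ne0=D_N$ on $\Lambda^a[1]$. In
the same way, $D_N\neq0=D_1$ on $\Lambda^a[-1]$. Therefore the three
endomorphisms are independent.

{\it Case 2: $a=N-1$.} Identify $\Lambda^{N-1}$ with $V$ as a $U$-module, so
that $W=V\ot V$. Then $\mul_N$ is a non-zero multiple of $\omega^t$, and $\dd_N$
has image $k\omega$. If $\omega^t\omega\ne0$, then $\mul_N\dd_N$ is a colinear
isomorphism between one-dimensional comodules, and we are done. Since
\[
z\,\omega^t\omega=(q^N-1)(q^{-1}+q^{1-N}),
\]
the only other possibility allowed by \eqref{eq:H} is $q^N=1$.

In this case we must show that $P$ is colinear on $W$. The braiding of
$\ca$-comodules agrees with the braiding of $U$-modules \cite[Chapter 32]{l} on
tensor powers of $V$, and so on their quotients. By naturality, the double
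braiding of $\Lambda^{N-1}$ with $V$ is $\hat R^2$. Thus $\hat R^2$ is colinear
on $W$. Now $\hat R$ is annihilated by
$g(\xi)=(\xi-q)(\xi+q^{-1})(\xi-q^{1-N})=(\xi-q)^2(\xi+q^{-1})$. This polynomial
is coprime to $g(-\xi)$, as $2z\ne0$. Write $g(\xi)=g_0(\xi^2)+\xi g_1(\xi^2)$.
Then $g(-\hat R)=-2\hat Rg_1(\hat R^2)$ is invertible, and
$\hat R=-g_0(\hat R^2)g_1(\hat R^2)^{-1}$. So $\hat R$ is colinear on $W$, and
hence so is $P=1-z^{-1}(\hat R-\hat R^{-1})$.
\end{proof}

Let $\Pi$ be the set of partitions whose first two columns have total length at
most $N$. Let $\Pi_d$ consist of those of size $d,d-2,\ldots$. If
$\lambda\in\Pi$ has column lengths $a_1\ge\dots\ge a_r$, set
\[
Y_\lambda=\Lambda^{a_1}\ot\cdots\ot\Lambda^{a_r},\qquad
w_\lambda=w_{a_1}\ot\cdots\ot w_{a_r},\qquad
\bar\lambda=\varpi_{a_1}+\dots+\varpi_{a_r}.
\]
The highest weight space of $Y_\lambda$ is $kw_\lambda$, and its weight is
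$\bar\lambda$. The following is immediate from the definitions.
\begin{itemize}
\item[$(*)$] At most two $\lambda\in\Pi_d$ have a given $\bar\lambda$. If there
are two, then $N$ is even, and the two vectors $w_\lambda$ are eigenvectors of
$\theta$ with opposite eigenvalues.
\end{itemize}

Let $\nu$ be a partition with at most $n$ parts. Define $M_{\le\nu}$ as in (G4),
using the dominant weights $\mu$ with $(\mu_1,\dots,\mu_{n-1},|\mu_n|)\le\nu$
lexicographically, and define $M_{<\nu}$ similarly. If $M$ has a good
filtration, then $M_{\leq\nu}/M_{<\nu}$ is a direct sum of copies of
$\nabla(\nu)$ and $\nabla(\theta\nu)$. In particular,
$\nabla_\lambda:=Y_\lambda/(Y_\lambda)_{<\bar\lambda}$ is $\nabla(\bar\lambda)$
if $\theta\bar\lambda=\bar\lambda$, and is
$\nabla(\bar\lambda)\oplus\nabla(\theta\bar\lambda)$ otherwise. It has the same
weight multiplicities as the irreducible $O(N,\mathbb C)$-module labelled by
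$\lambda$.

Call a linear map between comodules {\em admissible} if it becomes colinear when
the coaction on its source is multiplied by some $Q^j$, $j\ge0$. Since $Q$ is
central, compositions and tensor products of admissible maps are admissible.

\begin{proposition}\label{cover}
Let $T=V^{\ot d}$. Every primitive vector of $T$ is a linear combination of
vectors $f(w_\lambda)$ and $f(\theta w_\lambda)$, with $\lambda\in\Pi_d$ and
$f:Y_\lambda\to T$ admissible. Moreover, $T_{\le\nu}$ is the sum of the images
of those $f$ for which $\bar\lambda\le\nu$.
\end{proposition}

\begin{proof}
Assume the first assertion for a given $d$. Then finitely many admissible maps
with $\bar\lambda=\nu$ induce a map
\begin{equation}\label{eq:split}
\textstyle\bigoplus\nabla_\lambda\longrightarrow T_{\le\nu}/T_{<\nu}
\end{equation}
which is onto on primitive vectors, by (G3). Both sides are direct sums of
copies of $\nabla(\nu)$ and $\nabla(\theta\nu)$, so \eqref{eq:split} is a split
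epimorphism of $U$-modules. This gives the second assertion for the same $d$.

We claim that, for $\lambda\in\Pi_d$, the primitive vectors of
$\nabla_\lambda\ot V$ are spanned by the images of vectors $g(w_\mu)$ and
$g(\theta w_\mu)$, with $\mu\in\Pi_{d+1}$ and $g:Y_\mu\to Y_\lambda\ot V$
admissible.

Let $\mu\in\Pi$ be obtained from $\lambda$ by changing one column length
$a\ge0$ to $b=a\pm1$, and let $\kappa$ consist of the other columns. There is a
non-zero admissible map $\phi:\Lambda^b\to\Lambda^a\ot V$. For $b=a+1$ take
$\dd_{a+1}h_{a+1}$, using Lemma~\ref{selfdual}. For $b=a-1$ take
$y\mapsto(\mul_a\ot\id)(y\ot\omega)$. By Lemma~\ref{simple}, $\phi$ is
injective. Use the braiding to identify $Y_\mu$ with $Y_\kappa\ot\Lambda^b$ and
$Y_\lambda$ with $Y_\kappa\ot\Lambda^a$, and put $g=\id\ot\phi$. Then $g(w_\mu)$
is a non-zero multiple of $w_\kappa\ot\phi(w_b)$.

Let $\psi(y)$ be the image of $w_\kappa\ot y$ in $\nabla(\bar\lambda)$, for
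$y\in\Lambda^a$. The map $\psi$ shifts weights by $\bar\kappa$, and commutes
with each $E_i^{(r)}$ up to a non-zero scalar. As $\psi(w_a)\ne0$, it is
injective on the simple module $Uw_a$. If $2a\ne N$, this shows that the image
of $g(w_\mu)$ in $\nabla_\lambda\ot V$ is non-zero. If $2a=N$, then $\psi$ kills
the other summand of $\Lambda^a$ by (G1), because the image of that summand does
not have the weight $\bar\lambda$. The $\theta$-eigenvector $\phi(w_b)$ has a
non-zero component in $Uw_a\ot V$, so the same conclusion holds.

Thus each $\mu$ supplies a non-zero primitive vector of weight $\bar\mu$, and
also one of weight $\theta\bar\mu$ when this is different. These vectors are
linearly independent, by $(*)$. The classical Pieri rule for $O(N)$ says that
the character of $\nabla_\lambda\ot V$ is the sum of the characters of the
$\nabla_\mu$, over the $\mu\in\Pi$ that differ from $\lambda$ by one box. So the
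claim follows from (G2) and (G3).

We now prove the first assertion by induction, the case $d=0$ being trivial. Let
$y$ be a primitive vector of $T\ot V$ lying in $T_{\le\nu}\ot V$. Since
\eqref{eq:split} splits, the image of $y$ modulo $T_{<\nu}\ot V$ comes from a
primitive vector of $\bigoplus\nabla_\lambda\ot V$. By the claim, we can
subtract from $y$ a combination of vectors $(f\ot\id)g(w_\mu)$ and
$(f\ot\id)g(\theta w_\mu)$ so as to obtain a primitive vector in
$T_{<\nu}\ot V$. After finitely many steps we reach zero.
\end{proof}

By Lemma~\ref{selfdual}, $Y_\lambda\cong Y_\lambda^\tau$ as comodules. This
gives a non-degenerate bilinear form on $Y_\lambda$, for which distinct weight
spaces are orthogonal. For $|\lambda|=d-2j$ and $x,y\in Y_\lambda$, colinearity
yields the second equality in
\begin{equation}\label{eq:coeff}
[x|y]:=Q^j\sum(x,y_0)\,y_1=Q^j\sum(x_0,y)\,x_1^\tau\ \in\ca_d .
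\end{equation}
We have $u[x|y]=[x|uy]$ and $[x|y]u=[u^tx|y]$. Let $\cf_{\le\nu}$ be the span of
these elements for all $\lambda\in\Pi_d$ with $\bar\lambda\le\nu$, and define
$\cf_{<\nu}$ similarly. These spaces are $\tau$-stable, by \eqref{eq:coeff}.

\begin{theorem}\label{filtration}
Assume \eqref{eq:H}. The spaces $\cf_{\le\nu}$ exhaust $\ca_d$, and
$x\ot y\mapsto[x|y]$ induces isomorphisms
\[
\bigoplus_{\lambda\in\Pi_d,\ \bar\lambda=\nu}\nabla_\lambda\ot\nabla_\lambda
\ \cong\ \cf_{\le\nu}/\cf_{<\nu}.
\]
In particular, $\dim\ca_d$ is the same as for transcendental $q$. The elements
$[w_\lambda|w_\lambda]$ with $\lambda\in\Pi_d$ and $\bar\lambda=\nu$ form a
basis of the biprimitive elements of $\ca_d$ of biweight $(\nu,\nu)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{cover}, $T_{\le\nu}$ and $T_{<\nu}$ are subcomodules with
coefficients in $\cf_{\le\nu}$ and $\cf_{<\nu}$. The coefficient space of $T$ is
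$\ca_d$, so the filtration is exhaustive.

Let $\bar\lambda=\nu$ and $|\lambda|=d-2j$. As $Y_\lambda\cong Y_\lambda^\tau$
is a quotient of $V^{\ot|\lambda|}$, it is also a subcomodule. Hence
$Y_\lambda\ot(k\omega)^{\ot j}$ embeds in $T$, and $(Y_\lambda)_{<\nu}$ is
mapped into $T_{<\nu}$. If $y\in(Y_\lambda)_{<\nu}$, then the first expression
in \eqref{eq:coeff} shows that $[x|y]\in\cf_{<\nu}$. If
$x\in(Y_\lambda)_{<\nu}$, then the second expression shows the same. So the maps
in the statement are well defined and surjective. Consequently,
\[
\dim\ca_d\le\sum_{\lambda\in\Pi_d}(\dim\nabla_\lambda)^2 .
\]
By Hayashi's Peter--Weyl decomposition, see \cite{h} or \cite[Section 3]{dl3},
the right hand side is the dimension of $\ca_d$ for transcendental
$q\in\mathbb C$. Our $\ca_d$ is a specialization of a finitely generated
$\mz[q^{\pm1/2}]$-module, so its dimension is at least the generic one.
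Therefore all the surjections are isomorphisms. The last assertion follows from
(G1).
\end{proof}

\begin{corollary}\label{schur}
Assume \eqref{eq:H}. The image of $\tu$ in $\End(V^{\ot d})$ is the full
centralizer of the Birman--Murakami--Wenzl operators
$\hat R_1,\dots,\hat R_{d-1}$.
\end{corollary}

\begin{proof}
We must show that the annihilator of $\tu$ in $\ca_d$ is zero. It is a
$\tu$-subbimodule, and it is bigraded because $U$ separates weights. If it is
non-zero, then it contains a non-zero biprimitive element. By
Theorem~\ref{filtration}, after applying $\theta$ on either side if necessary,
this element is a combination of the $[w_\lambda|w_\lambda]$ with a fixed
$\bar\lambda$. We have $(w_\lambda,w_\lambda)\ne0$. So by $(*)$ no non-zero
combination vanishes on both $1$ and $\theta$.
\end{proof}

\begin{remark}
{\rm Corollary~\ref{schur} is the orthogonal analogue of
\cite[Theorem 1.4]{hu}. The question of such dualities in types $B$, $C$, $D$ is
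discussed in the introduction of that paper, and the classical orthogonal case
is due to Doty and Hu \cite{dh}. The filtration is modelled on Oehms' symplectic
bideterminant filtration \cite{oe}. The induction in Proposition~\ref{cover}
follows the pattern of Elias' light ladders \cite{e}, and of the cellular bases
in \cite{ast}. For generic $q$, the maps between tensor products of the
$\Lambda^a$ are described by Bodish and Wu \cite{bw}.}
\end{remark}

\section{Coinvariants for arbitrary $q$}\label{coinv}

We return to all three families, with the conventions of Section~\ref{setup}.
For $\osl$ and $\osp$, the map $U\to\ca_d^*$ is surjective for every $k$, $q$
and $d$, by \cite{blm,du} and \cite[Theorem 1.4]{hu}. So every $U$-subquotient
of $V^{\ot d}$ is an $\ca$-comodule. In these cases let $\sigma_a\in\ca_a$ be
the trace of the subquotient $\nabla(\epsilon_1+\dots+\epsilon_a)$ of
$V^{\ot a}$, where $a\le N$ for $\osl$ and $a\le n$ for $\osp$.

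One orthogonal case was left out in Section~\ref{quadratic}, namely $N$ even and
$q^2=-1$. Here each symplectic constant $c_i$ is $q^{-1}$ times the orthogonal
one, so the products $\eta c_lc_s$ in \eqref{eq:R} agree. Thus the two
FRT-bialgebras coincide, as do the two elements $Q$, and $\oo=\osp$. In this
case $\sigma_a$ has its symplectic meaning.

\begin{theorem}\label{main}
Let $k$ be any field and $q\in k^*$. Let $\ch$ be $\osl$, or let $q^2\neq1$ and
let $\ch$ be $\oo$ or $\osp$. Let $\ca$ be its FRT-bialgebra.
\begin{itemize}
\item[(i)] A graded algebra automorphism of $\ca$ maps the commutative algebra
$\ca^\alpha$ onto $\ca^\beta$.
\item[(ii)] The algebras $\ca^\alpha$ and $\ca^\beta$ are finitely generated.
More precisely, $\ca^\alpha$ is a finitely generated module over the subalgebra
generated by $Q$ and the $\sigma_a$.
\item[(iii)] For $\osl$, the algebra $\ca^\alpha$ is a polynomial algebra in
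$\sigma_1,\dots,\sigma_N$. For $\osp$, it is a polynomial algebra in
$Q,\sigma_1,\dots,\sigma_n$.
\item[(iv)] Let $\ch=\oo$. Assume that ${\rm char}\,k\ne2$ and that
$q^{N-2j}\ne-1$ for $1\le j\le n$. Then $\ca^\alpha$ is the commutative algebra
with generators $Q,\sigma_1,\dots,\sigma_N$ and defining relations
\begin{equation}\label{eq:rel}
\sigma_a\sigma_b=Q^{a+b-N}\sigma_{N-a}\sigma_{N-b}\qquad(a+b>N),
\end{equation}
where $\sigma_0=1$. Its Hilbert series is $\sum_d|\Pi_d|\,t^d$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Put $g_i=q^{2i-N-1}$ for $\osl$, and $g_i=c_i^2$ otherwise. Then
$\chi(\pi(x_{ij}))=\delta_{ij}g_i$ defines a character of $\ch$, and
$S^2(\pi(x_{ij}))=g_ig_j^{-1}\pi(x_{ij})$. Thus $u\circ S^2=\chi u\chi^{-1}$ in
$\ch^*$. By \eqref{eq:crit}, $f\in\ca^\alpha$ if and only if
$f\chi^{-1}\in\ca^\beta$. The map $f\mapsto f\chi^{-1}$ is the algebra
automorphism $x_{ij}\mapsto g_i^{-1}x_{ij}$.

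(iii) Here $\ca_d$ embeds in $U^*$. By the triangular decomposition of $U$, a
biprimitive $f\in\ca_d$ of biweight $(\mu,\mu)$ is determined by
$\varepsilon(f)$. If $f\ne0$, then $\mu$ is a dominant weight of $V^{\ot d}$. By
Lemma~\ref{leading}, $\dim\ca^\alpha_d$ is at most the number of these weights.
The monomials of degree $d$ in the stated generators are traces of comodules
with one-dimensional highest weight spaces, so their leading components have
counit $1$. Each dominant weight of $V^{\ot d}$ is the leading weight of exactly
one such monomial. Hence these monomials form a basis of $\ca_d^\alpha$.

(ii) By (i) and (iii), it remains to treat $\ca^\alpha$ in the orthogonal case,
with $q^2\ne-1$ if $N$ is even. We have
$\cc\subseteq\ca^\alpha\subseteq\ca^\inv$. By Theorem~\ref{finite}, with $Z=k$
and $M=\ca$, the last space is a finitely generated module over the noetherian
ring $\cc$. Therefore so is $\ca^\alpha$.

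(iv) Let $0\ne f\in\ca_d^\alpha$ have leading component $f_\nu$. By
\eqref{eq:crit} we have $\theta f\theta=f$, so $\nu\geq\theta\nu$. By
Lemma~\ref{leading}, $f_\nu$ is biprimitive. Hence $\nu$ is dominant, and so is
a partition. Theorem~\ref{filtration} now gives
$\dim\ca_d^\alpha\le|\Pi_d|$. If $\lambda\in\Pi_d$ has size $d-2j$ and column
lengths $a_1,\dots,a_r$, then the leading component of
$s_\lambda=Q^j\sigma_{a_1}\cdots\sigma_{a_r}$ is a non-zero multiple of
$[w_\lambda|w_\lambda]$. These components are linearly independent. So the
$s_\lambda$ form a basis of $\ca_d^\alpha$.

The relations \eqref{eq:rel} hold for transcendental $q\in\mathbb C$, by
\cite[Theorem 3.3 (iii)]{dl3}. The algebra $\ca$ and the elements $Q,\sigma_a$
are defined over $\mz[q^{\pm1/2}]$. Localize this ring at the kernel of its map
to $k$. By Theorem~\ref{filtration}, each homogeneous component of $\ca$ has the
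same dimension over the residue field as over the field of fractions, so it is
free. Hence \eqref{eq:rel} holds over the local ring, and therefore over $k$.
Each application of \eqref{eq:rel} to a monomial preserves its degree and raises
the exponent of $Q$. So every monomial can be reduced to some $s_\lambda$, and
\eqref{eq:rel} is a complete set of relations.
\end{proof}

\begin{remark}
{\rm For $k=\mathbb C$ and $q$ transcendental, (iii) and (iv) are due to Domokos
and Lenagan \cite{dl3}; for $\osl$ with $q$ not a root of unity, see already
\cite{dl1,dl2}. The twist in (i) is the usual passage from traces to quantum
traces, cf.\ \cite{dl3}. The introduction of \cite{dl3} reports work of Donkin
on the conjugation action of quantum groups on their own coordinate algebras,
for arbitrary $k$ and $q$. Adjoint invariants at roots of unity, for the
coordinate algebras defined by duality with $U$, are also treated in \cite{ltv}.
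In view of these works and of \cite{hu}, we regard (i) and (iii) as essentially
known. The new statements are the orthogonal cases of (ii) and (iv).}
\end{remark}

\begin{remark}
{\rm The hypothesis on $q$ in (iv) cannot simply be omitted. If $N$ is even and
$q^2=-1$, then $\ca^\alpha$ is the symplectic polynomial algebra, and its
dimension in degree $n+1$ is $|\Pi_{n+1}|-1$. We do not know the Hilbert series
in the other cases excluded from (iv).}
\end{remark}

\begin{remark}
{\rm Assume that $q^2\ne-1$ if $N$ is even. The diagonal torus and the pairing
with $U$ factor through $\ch(SO_q(N))=\oo/\langle\sigma_N-1\rangle$. So the
$\alpha$-coinvariants of this Hopf algebra in $\ca$ also lie between $\cc$ and
$\ca^\inv$. The proofs above show that they form a finitely generated algebra,
isomorphic to the algebra of $\beta$-coinvariants.}
\end{remark}

Finally we pass from $\ca$ to $\ch$, extending \cite[Corollary 4.6]{dl2}. The
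coactions $\alpha$ and $\beta$ descend to $\ch$. Their coinvariants there are
the cocommutative and the $S^2$-cocommutative elements, respectively; see
\cite[Section 4]{dl2}.

\begin{corollary}
For every $k$, $q$ and $\ch$ as in Theorem~\ref{main}, the cocommutative
elements and the $S^2$-cocommutative elements of $\ch$ form finitely generated
algebras. Both are isomorphic to $\ca^\alpha/(Q-1)\ca^\alpha$.
\end{corollary}

\begin{proof}
Let $e=\deg Q$. Multiplication by $Q$ commutes with $\alpha$ and $\beta$. As a
comodule for either coaction, $\ch=\ca/(Q-1)\ca$ is the direct sum, over
$0\le r<e$, of the direct limits of
\[
\ca_r\stackrel{Q}{\longrightarrow}\ca_{r+e}\stackrel{Q}{\longrightarrow}
\ca_{r+2e}\longrightarrow\cdots .
\]
Taking coinvariants commutes with direct limits. So the two algebras are
$\ca^\alpha/(Q-1)\ca^\alpha$ and $\ca^\beta/(Q-1)\ca^\beta$. The automorphism in
Theorem~\ref{main}~(i) fixes $Q$, and the result follows from
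Theorem~\ref{main}~(ii).
\end{proof}

\end{document}
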